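\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\grad}{grad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Boundary uniqueness by the maximum principle]
{Boundary uniqueness of harmonic functions by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Borichev--Tomilov uniqueness theorem for
harmonic functions in the unit disc which tend to zero along radii, cusps,
angles, or tangential domains. One comparison with an explicit harmonic
function on a shifted angle or cusp replaces the quantitative
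$\log$-$\log$ theorem and the Ahlfors--Carleman estimates of the original
argument.
\end{abstract}

\maketitle

\section{Introduction}

A harmonic function in the unit disc $\D$ may tend to zero along every
radius without being zero; the standard example is
$\sum_{n\ge1}nr^n\sin n\theta$. Such a function has to be large somewhere
near the boundary, and the wider the domains along which it tends to zero,
the larger it has to be. All harmonic functions below are real, and we
measure their size by
$$
M_r(u)=\max_{|z|=r}u(z),\qquad 0<r<1.
$$
The two classical results concern radii and angles.

\begin{theorem}[V.~L.~Shapiro, \cite{Sh}]\label{shapiro}
A function $u$ harmonic in $\D$ vanishes identically if all its radial
limits are zero and $M_r(|u|)=o((1-r)^{-2})$ as $r\to1-$.
\end{theorem}

\begin{theorem}[F.~Wolf, \cite{Wo41}]\label{wolf}
Let $0<\alpha<\pi/2$. A function $u$ harmonic in $\D$ vanishes identically
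if it tends to zero at every $\xi\in\partial\D$ within the angle
$|\arg(1-\bar\xi z)|\le\pi/2-\alpha$, and
$\log^+M_r(|u|)=o((1-r)^{-\pi/(2\alpha)})$ as $r\to1-$.
\end{theorem}

A.~Borichev and Yu.~Tomilov \cite{BT} extended these results to a scale of
domains, assuming a bound on $u$ from above only. For a continuous
non-decreasing function $h$ on $[0,1]$ with $h(0)=0$, put
\begin{gather*}
\Delta^h=\{x+iy:|x|\le h(y),\ 0<y<1\},\\
f_\varphi(z)=e^{i\varphi}\,\frac{i-z}{i+z},\qquad
\Omega^h(\varphi)=f_\varphi(\Delta^h).
\end{gather*}

\begin{theorem}[{A.~Borichev, Yu.~Tomilov, \cite[Theorem 1.3]{BT}}]
\label{main}
Suppose that $u$ is harmonic in $\D$, that
$$
\lim_{z\in\Omega^h(\varphi),\,z\to e^{i\varphi}}u(z)=0,
\qquad\varphi\in[0,2\pi],
$$
and that one of the following conditions holds as $r\to1-$:
\begin{itemize}
\item[(a)] $h(t)=0$ and $M_r(u)=o((1-r)^{-2})$;
\item[(b)] $h(t)=ct^3$, $c>0$, and $\log^+M_r(u)=o((1-r)^{-1})$;
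\item[(c)] $h(t)=ct$, $c>0$, and
$\log^+M_r(u)=o((1-r)^{-\pi/(2\arctan(1/c))})$;
\item[(d)] $h(t)=t^\gamma$, $0<\gamma<1$, and
$\log^+\log^+M_r(u)=o((1-r)^{\gamma-1})$.
\end{itemize}
Then $u=0$.
\end{theorem}

These rates of growth are sharp, see \cite[Proposition 1.4]{BT}. Our
purpose is to give a simpler proof of all four statements.

The proof in \cite{BT} first passes from $u$ to $|u|$ by the results of
\cite{Ni,Bo}. A category argument then leads to a problem at one boundary
point. After a change of variable depending on the case, Domar's
quantitative form \cite{Do} of the Levinson--Sj\"oberg $\log$-$\log$
theorem is applied on dyadic rectangles. In the case (d) the resulting bound
is too weak for the usual Phragm\'en--Lindel\"of theorem, and a special
theorem of this type is derived from the Ahlfors--Carleman estimate of
harmonic measure.

We need neither the results of \cite{Ni,Bo}, nor the $\log$-$\log$ theorem,
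nor the Ahlfors--Carleman estimate. Theorems~\ref{shapiro} and~\ref{wolf}
are not used either. The main difficulty is that, after reflection, the
growth condition bounds a subharmonic function in terms of $|y|$, and so
says nothing on the positive real axis. But on the sides of an angle or a
cusp around this axis, a bound in terms of $|y|$ is a bound in terms of the
distance to the vertex, and this remains so after a horizontal shift. We
shift the vertex to a point where the function is continuous, apply the
maximum principle, and shift back (Lemma~\ref{shift}). This works in all four
cases. In the case (d) one more application of the maximum principle, with
the same comparison function, gives boundedness.

The category argument is due to Wolf \cite{Wo41}. From \cite{BT} we retain
the reflection, the gradient estimates in discs inside $\Delta^h$, and the
uses of the classical Phragm\'en--Lindel\"of theorem. In the case (a) we work
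with $u^+$, and so in effect reprove Dahlberg's subharmonic version \cite{Da}
of Theorem~\ref{shapiro}. Estimates for analytic functions whose majorants
become infinite on a line go back to Carleman \cite{Ca} and Wolf
\cite{Wo39}. Comparison functions with singularities on that line are a
familiar tool in this subject; for a recent instance see
\cite[Section~3]{BY}. The consequence \eqref{power} of Lemma~\ref{shift} is
also known, cf.\ \cite[Section~3]{BCT}. The simplification comes from making
the comparison before any change of variable and, in the case (d), on a cusp
fitted to the approach domain.

Section~\ref{proof} contains the proof of Theorem~\ref{main}. In
Section~\ref{local} we observe that the same argument gives a local half
plane version and an explicit constant in the case (d).

\section{The proof of Theorem~\ref{main}}\label{proof}

Put $s=u^+$ in the case (a), and $s=|u|$ in the cases (b)--(d). This
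function is continuous, non-negative and subharmonic, and its radial limits
are zero. It suffices to prove that $s=0$. Indeed, in the case (a) this gives
$u\le0$; then $M_r(-u)=O((1-r)^{-1})$ by Harnack's inequality, and the same
result applies to $-u$.

For an open arc $J\subset\partial\D$ of length less than $\pi$, let
$$
W(J)=\{r\xi:0<r<1,\ \xi\in J\}.
$$
We say that $s$ \emph{vanishes on} $J$ if it has unrestricted limit zero at
every point of $J$.

\begin{proposition}\label{corner}
If $s$ vanishes on $J$, then $s(z)\to0$ as $z$ tends to either endpoint of
$J$ within $W(J)$.
\end{proposition}

Let us first deduce the theorem. Denote by $S$ the complement in
$\partial\D$ of the union of all open arcs on which $s$ vanishes. By the
maximum principle, it is enough to show that $S$ is empty.

Suppose it is not. The closed sets $\{\xi\in S:\sup_r s(r\xi)\le n\}$,
$n\ge1$, cover $S$. By Baire's theorem, there are a short open arc $I$
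meeting $S$ and a constant $A$ such that $s\le A$ on all radii ending in
$S\cap I$. Increasing $A$, we may include the radii to the two endpoints of
$I$. For every component $J$ of $I\setminus S$, Proposition~\ref{corner} and
the maximum principle give $s\le A$ in $W(J)$. Hence $s\le A$ in $W(I)$.

Let $\omega_z$ be the harmonic measure of $W(I)$ at $z$. Then
$$
s(\rho z)\le\int_{\partial W(I)}s(\rho\xi)\,d\omega_z(\xi),
\qquad z\in W(I),\quad 0<\rho<1.
$$
As $\rho\to1$, dominated convergence gives
$s(z)\le A\,\omega_z(\partial W(I)\setminus I)$. Thus $s$ vanishes on $I$,
although $I$ meets $S$. This contradiction proves the theorem.

\medskip

We turn to Proposition~\ref{corner}. We shall use the standard estimate
\begin{equation}\label{grad}
|\grad g(z)|\le\frac2R\Bigl(\sup_{D(z,R)}g-g(z)\Bigr)
\end{equation}
for a function $g$ harmonic in the disc $D(z,R)$ with center $z$ and radius
$R$. Together with Harnack's inequality for $M_\rho(u)-u$ in $D(0,\rho)$, it
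gives
\begin{equation}\label{onesided}
|\grad u(z)|\le\frac{4\,(M_\rho(u)-u(0))}{(\rho-|z|)^2},
\qquad |z|<\rho<1.
\end{equation}
Taking $\rho=(1+|z|)/2$, we see that in the cases (b)--(d) the function
$|\grad u|$ satisfies the same growth condition as $u$.

By symmetry, we may assume that $J=\{e^{i\theta}:\varphi<\theta<\psi\}$ and
consider the endpoint $e^{i\varphi}$ only. Put $v=u\circ f_\varphi$ and
$\sigma=s\circ f_\varphi$. The map $f_\varphi$ sends a small interval
$(0,\delta)$ into $J$, and the first quadrant onto a half disc containing
$W(J)$. For $z=x+iy$ near $0$, $y>0$, we have $|f_\varphi'(z)|\le2$ and
$1-|f_\varphi(z)|\asymp y$. Set $\alpha=\pi/2$ in the case (b),
$\alpha=\arctan(1/c)$ in the case (c), and $p=\pi/(2\alpha)$ in both. We
arrive at the following problem.

\medskip

{\bf Reduced problem.} Let $v$ be harmonic in
$\{x+iy:|x|<\delta,\ 0<y<\delta\}$, and let $v(z)\to0$ as $z\to0$ in
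$\Delta^h$. Let $F=v_x-iv_y$ and $\sigma=|v|$; in the case (a) we also allow
$\sigma=v^+$. Assume that $\sigma$ tends to zero at every point of
$(0,\delta)$ and that, as $y\to0$, uniformly in $x$,
\begin{equation}\label{growth}
\begin{aligned}
\text{(a)}\quad&\sigma(x+iy)=o(|y|^{-2}),\\
\text{(b), (c)}\quad&\log^+|F(x+iy)|=o(|y|^{-p}),\\
\text{(d)}\quad&\log^+\log^+|F(x+iy)|=o(|y|^{\gamma-1}).
\end{aligned}
\end{equation}
We have to show that $\sigma(z)\to0$ as $z\to0$ in the first quadrant.

\medskip

Consider the slit square
$$
G=\{x+iy:|x|<\delta,\ |y|<\delta\}\setminus(-\delta,0].
$$
Extend $\sigma$ to $G$ by putting $\sigma(\bar z)=\sigma(z)$, and $\sigma=0$
on $(0,\delta)$. The extension is continuous. It is also subharmonic, since
the mean value inequality is trivial at its zeros. In the cases (b)--(d), odd
reflection extends $v$ harmonically to $G$, so that $F$ is analytic in $G$
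and $|F(\bar z)|=|F(z)|$. The bounds \eqref{growth} now hold for both signs
of $y$.

The next lemma carries these bounds across the real axis. Let
$0<a<\delta/2$, and let $k$ be continuous on $[0,a]$, with $k(0)=0$ and
$0<k<\delta$ on $(0,a]$. Put
$$
\Gamma=\{x+iy:0<x\le a,\ |y|\le k(x)\},
$$
and call the curves $y=\pm k(x)$ the \emph{sides} of $\Gamma$.

\begin{lemma}\label{shift}
Let $H>0$ be continuous on $\Gamma$ and harmonic in its interior, and let
$H(z)\to\infty$ as $z\to0$. Let $w\ge0$ be continuous and subharmonic in $G$,
and put $m(y)=\sup_{|x|<\delta}w(x+iy)$ for $0<|y|<\delta$. If
$m(\Im z)=o(H(z))$ as $z\to0$ along the sides of $\Gamma$, then
$w(z)=o(H(z))$ as $z\to0$ in $\Gamma$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, decrease $a$ so that $m(\Im z)\le\varepsilon H(z)$ on
the sides of $\Gamma$. Let $C$ be the maximum of $w$ on the rectangle
$a\le x\le2a$, $|y|\le k(a)$. For $0<t<a$, the function
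$$
w(z+t)-\varepsilon H(z)
$$
is subharmonic inside $\Gamma$. It is at most $0$ on the sides and at most
$C$ on the segment $x=a$. At the origin it tends to $-\infty$, because $w$
is continuous at the point $t$. By the maximum principle, it is at most $C$
on $\Gamma$. Since $C$ does not depend on $t$, we may let $t\to0$ and obtain
$w\le\varepsilon H+C$. Hence $\limsup_{z\to0}w(z)/H(z)\le\varepsilon$.
\end{proof}

In particular, for $w$ and $m$ as in the lemma and any $\beta\ge1$,
\begin{equation}\label{power}
m(y)=o(|y|^{-\beta})\ \Longrightarrow\
w(z)=o(|z|^{-\beta}),\quad z\to0,\ \Re z\ge0.
\end{equation}
To see this, let $\Gamma$ be a truncation of the angle
$|\arg z|\le\pi/(3\beta)$, and let $H(z)=\Re z^{-\beta}$, so that
$H(z)\asymp|z|^{-\beta}$ on $\Gamma$. For
$\pi/(3\beta)\le|\arg z|\le\pi/2$ we have $|y|\asymp|z|$, and hence
$m(y)=o(|z|^{-\beta})$. This gives both the hypothesis of the lemma and the
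required estimate outside $\Gamma$.

We also need the classical Phragm\'en--Lindel\"of theorem in the following
form.

\begin{theorem}\label{PL}
Let $\Sigma$ be a closed angle of opening $\pi/\beta$, $\beta\ge1$, with any
vertex. Let $w$ be subharmonic in a neighborhood of
$\{\zeta\in\Sigma:|\zeta|\ge R\}$, and let $w^+(\zeta)=o(|\zeta|^\beta)$ as
$\zeta\to\infty$ in $\Sigma$. Then
$$
\limsup_{\zeta\in\Sigma,\,\zeta\to\infty}w(\zeta)=
\limsup_{\zeta\in\partial\Sigma,\,\zeta\to\infty}w(\zeta).
$$
\end{theorem}

The textbook statement (see \cite[Section 2.3]{Ra}) is that a non-negative
subharmonic function in the right half plane is zero if it has zero boundary
values and is $o(|\zeta|)$ at infinity. To obtain the form above, reduce to
$\Sigma=\{\Re\zeta\ge0\}$ by a motion and a power map. If $w(iy)\le L$ for
$|y|\ge R_1$, with $R_1$ large, choose $C>0$ so that
$w(\zeta)-L-C\Re(1+\zeta)^{-1}$ is negative on the semicircle
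$|\zeta|=R_1$. Extend its positive part by zero to $|\zeta|<R_1$ and apply
the textbook statement. This gives $w\le L+o(1)$ at infinity.

\medskip

To solve the reduced problem, it now suffices to prove that
\begin{equation}\label{goal}
\sigma(z)=o(|z|^{-2}),\qquad z\to0,\quad 0\le\arg z\le\pi/2.
\end{equation}
Indeed, $\sigma$ tends to zero at the origin along both sides of the first
quadrant. Therefore \eqref{goal} and Theorem~\ref{PL}, applied to
$\sigma(1/\zeta)$ with $\beta=2$, show that it tends to zero within the whole
quadrant.

\medskip

{\bf The case (a).} Here \eqref{goal} follows from \eqref{power} with
$w=\sigma$ and $\beta=2$.

\medskip

{\bf The cases (b) and (c).} By \eqref{power},
\begin{equation}\label{type}
\log^+|F(z)|=o(|z|^{-p}),\qquad z\to0,\quad\Re z\ge0.
\end{equation}
Let $\Sigma=\{\zeta:|\arg(\zeta+\tau)|\le\alpha\}$, where $\tau=0$ in the
case (b) and $\tau=1$ in the case (c). Take a point
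$\zeta=re^{-i\alpha}-\tau$ on the lower side of $\Sigma$, and put
$z=1/\zeta$. For large $r$,
$$
D(z,c|z|^3/8)\subset\Delta^h.
$$
In the case (b) this holds because $z=iy$ and the radius equals $h(y/2)$,
which is less than $y/2$. In the case (c) we have
$z=|z|^2(re^{i\alpha}-1)$, so $\arg z\to\alpha$ and $z$ lies above the side
$\{\arg z=\alpha\}$ of $\Delta^h$, at distance $|z|^2\sin\alpha$ from it.

Since $v\to0$ in $\Delta^h$, the estimate \eqref{grad} shows that
$\zeta^{-3}F(1/\zeta)\to0$ along the lower side of $\Sigma$, and by symmetry
along the upper side. In view of \eqref{type}, Theorem~\ref{PL} applies to
$\log|\zeta^{-3}F(1/\zeta)|$ with $\beta=p$, and this function tends to
$-\infty$ in $\Sigma$. As $\Sigma$ contains the angle
$|\arg\zeta|\le\alpha$, we get
$$
|\grad v(z)|=|F(z)|=o(|z|^{-3}),\qquad z\to0,\quad|\arg z|\le\alpha.
$$
Integration along circular arcs from the real axis, where $v=0$, gives
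\eqref{goal} for $0\le\arg z\le\alpha$. Near the origin, the rest of the
quadrant lies in $\Delta^h$, where $v\to0$.

\medskip

{\bf The case (d).} Put $q=1/\gamma>1$, so that near the origin $\Delta^h$
is given by $y\ge|x|^q$. For small $a$, take
$$
\Gamma=\{x+iy:0<x\le a,\ |y|\le2x^q\},\qquad
H(z)=\Re\exp\frac{z^{1-q}}{2q}.
$$
Integrating the derivative of $z^{1-q}$ along a vertical segment, we find
that $|z^{1-q}-x^{1-q}|\le(q-1)x^{-q}|y|<2q$ on $\Gamma$. Therefore
$$
H(z)\ge\frac{\cos1}{e}\,\exp\frac{x^{1-q}}{2q},\qquad z\in\Gamma.
$$
On the sides of $\Gamma$ we have $|y|^{\gamma-1}\le x^{1-q}$. So, for
$w=\log^+|F|$, the bound \eqref{growth} gives
$m(y)\le\exp(o(x^{1-q}))=o(H(z))$ there. By Lemma~\ref{shift},
\begin{equation}\label{cusp}
\log^+|F(z)|=o(H(z)),\qquad z\to0,\quad z\in\Gamma.
\end{equation}

For small $x$, the disc $D(x+2ix^q,x^q/2)$ lies in $\Delta^h$, because
$(x+x^q/2)^q\le\frac32x^q$. By \eqref{grad} and symmetry, $F(z)=O(x^{-q})$ on
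the sides of $\Gamma$. Since $|z|\asymp x$ on $\Gamma$, there is $B>0$ such
that $|z^qF(z)|\le B$ on $\partial\Gamma\setminus\{0\}$. For every
$\varepsilon>0$, the subharmonic function
$$
\log|z^qF(z)|-\varepsilon H(z)
$$
tends to $-\infty$ at the origin by \eqref{cusp}, and hence is at most
$\log B$ on $\Gamma$. Letting $\varepsilon\to0$, we get $|F(z)|\le Bx^{-q}$
on $\Gamma$. Integration from the real axis now gives
$$
|v(x+iy)|\le B|y|\,x^{-q}\le2B,\qquad x+iy\in\Gamma.
$$
Near the origin, $\Gamma\cup\Delta^h$ covers the first quadrant, and
\eqref{goal} follows.

This proves Proposition~\ref{corner}, and with it Theorem~\ref{main}. \qed

\section{Local and quantitative versions of Theorem~\ref{main}}\label{local}

The descriptions of spectral subspaces in \cite{BT} rest on a half plane
form of the statements (a) and (b), see \cite[Theorem 4.2]{BT}. The argument
above gives this form in all four cases.

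\begin{theorem}
Let $u$ be harmonic in $\{x+iy:|x|<1,\ 0<y<1\}$, and let $u(z)\to0$ as
$z\to x$ in $x+\Delta^h$, for every $x\in(-1,1)$. Suppose that one of the
conditions {\rm(a)--(d)} holds with $\sup_{|x|<1}|u(x+iy)|$ and $y$ in place
of $M_r(u)$ and $1-r$. Then $u$ has unrestricted limit zero at every point
of $(-1,1)$.
\end{theorem}

\begin{proof}
Take $s=|u|$. At an endpoint $x_0\in(-1,1)$ of an interval on which $s$
vanishes, the reduced problem applies to $v(z)=u(x_0+z)$ or to
$v(z)=u(x_0-\bar z)$. The bounds for $F$ in \eqref{growth} follow from
\eqref{grad} with $R=y/2$. Now repeat the category argument, replacing radii
by vertical segments of height $1/2$, sectors by rectangles
$J\times(0,1/2)$, and dilations by upward translations. Here $I$ is chosen
with $\overline I\subset(-1,1)$, and $A$ is increased so that $s\le A$ on
$\overline I+i/2$ as well.
\end{proof}

\begin{remark}
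In Theorem~\ref{main} (d) it is enough to assume that
$$
\limsup_{r\to1-}\,(1-r)^{1-\gamma}\log^+\log^+M_r(u)<
\frac{\pi\gamma}{2^\gamma(1-\gamma)}.
$$
Indeed, take $\rho=|z|+(1-|z|)^2$ in \eqref{onesided}, and note that
$1-|f_\varphi(z)|\sim2y$ as $z\to0$. For small $\delta$ we obtain
$\log^+\log^+|F|\le\mu|y|^{\gamma-1}$ in $G$, with some
$0<\mu<\pi/(2(q-1))$. Choose $\lambda>\mu$ and $K>1$ such that
$\lambda K(q-1)<\pi/2$. On the cusp $|y|\le Kx^q$ we have
$$
H(z):=\Re\exp(\lambda z^{1-q})\asymp\exp(\lambda x^{1-q}).
$$
The proof goes through with this cusp, this function $H$, and discs of radius
$(K-1)x^q/2$.
\end{remark}

\end{document}
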